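\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\CC{{\mathcal C}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman fans and Cremona transformations]
{Bergman fans, arrangement complements and Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all isomorphisms between Bergman fans of matroids. For
connected matroids, each of them is a product of explicit Cremona
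transformations and a relabeling of the ground set. It follows that
every isomorphism between complements of irreducible hyperplane
arrangements is a product of Cremona transformations and a linear map.
This is an analogue, valid in every dimension, of the theorem of Noether
and Castelnuovo. If a matroid stays connected after contracting any flat
of rank at most two, then its Bergman fan determines it, and the
automorphism group of the fan is generated by matroid automorphisms and
standard Cremona maps. Shaw and Werner had proved such a generation
theorem in rank three and for modularly complemented matroids. We show
that their generators do not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements, and let $V$ be a subspace of $\C^E$
of dimension $r \geq 2$ on which the coordinates are non-zero and pairwise
non-proportional. The points of $\P(V)$ with no vanishing coordinate form
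a variety $X$, the complement of $n$ hyperplanes in $\P^{r-1}$. The
variety $X$ does not remember the projective space it came from. The
moduli space $M_{0,5}$, for instance, is a complement of six lines in five
different ways. This paper answers the following question:
{\sl In which ways can one variety be the complement of a hyperplane
arrangement?}

The question is really one about polyhedral fans. Let $M$ be a loopless
matroid on $E$. Its {\em Bergman fan} $\Sigma(M) \subset \R^E/\R\one$
consists of the vectors $w$ whose minimum over each circuit of $M$ occurs
at two or more elements \cite{AK,FS}. We regard $\Sigma(M)$ as a set and
do not fix a subdivision into cones. A linear map
$\varphi : \R^E/\R\one \to \R^{E'}/\R\one$ is {\em unimodular} if it maps
$\Z^E/\Z\one$ bijectively onto $\Z^{E'}/\Z\one$. An {\em isomorphism}
$\Sigma(M) \to \Sigma(N)$ is a unimodular map that takes the first fan
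onto the second. Isomorphisms of arrangement complements tropicalize to
isomorphisms of Bergman fans. The latter are also the changes of charts
at the points of a tropical manifold, so the problem is of interest for
non-realizable matroids as well.

Besides the {\em relabelings}, which come from bijections $E \to E'$,
there is one further source of isomorphisms. We write
$\nul(U) = |U| - \rk(U)$ for the nullity of $U \subseteq E$.

\begin{df} \label{df_cremona}
Choose a set $J \subseteq E$ of at least two elements, called {\em joints}.
For every pair $\{a,b\} \subseteq J$ choose a {\em part}
$E_{ab} \subseteq E$ with $E_{ab} \cap J = \{a,b\}$, in such a way that
each element of $E \setminus J$ lies in exactly one part. The associated
{\em Cremona transformation} is the unimodular involution $\kappa$ of
$\R^E/\R\one$ given by
\begin{equation} \label{eq_kappa}
\kappa(w)_a \,=\, -w_a \quad (a \in J), \qquad
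\kappa(w)_e \,=\, w_e - w_a - w_b \quad (e \in E_{ab} \setminus J).
\end{equation}
It is {\em admissible} for a simple matroid $M$ on $E$ if
$\,\sum_{\{a,b\}} \nul(E_{ab}) = \nul(E)$.
\end{df}

The map $\kappa$ is the tropicalization of the monomial map
\begin{equation} \label{eq_monomial}
t_a \,\mapsto\, \frac{1}{t_a}, \qquad t_e \,\mapsto\, \frac{t_e}{t_a t_b},
\end{equation}
which we also call a Cremona transformation. For the matroid of a subspace
$V$, admissibility says that $V$ is defined by equations each of which
involves a single part. Such equations remain linear after the substitution
(\ref{eq_monomial}). Lemma~\ref{lm_admissible} shows, for every simple
matroid, that an admissible Cremona transformation takes its Bergman fan
to a Bergman fan. Our main result says that nothing else does.

\begin{thm} \label{Main}
Let $M$ be a connected simple matroid of rank at least two, and let
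$\varphi$ be a unimodular map. Then $\varphi(\Sigma(M))$ is a Bergman fan
if and only if
$$ \varphi \quad = \quad \sigma \circ \kappa_m \circ \cdots \circ \kappa_1 , $$
where $\sigma$ is a relabeling and each $\kappa_i$ is a Cremona
transformation that is admissible for the matroid with Bergman fan
$\,\kappa_{i-1} \cdots \kappa_1 (\Sigma(M))$.
\end{thm}

The theorem of Noether and Castelnuovo states that linear maps and the
standard Cremona transformation generate the birational maps of $\P^2$.
Its direct analogue is false in higher dimension. Theorem~\ref{Main}
implies that an analogue holds in all dimensions for those birational
maps that are isomorphisms between arrangement complements
(Theorem~\ref{thm_complements}).

The closest earlier work is by Shaw and Werner \cite{SW}, who began the
systematic study of isomorphisms of Bergman fans. They introduced the
maps (\ref{eq_kappa}) in the case where $J$ is a basis and all parts have
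rank two. We call these the {\em standard} Cremona maps. They proved that
standard Cremona maps and matroid automorphisms generate the automorphism
group of the fan for matroids of rank three that are not parallel
connections, and for modularly complemented matroids. Rettenmayr and
Werner \cite{RW} studied Cremona maps for Coxeter arrangements. On the
geometric side, there are the results of R\'emy, Thuillier and Werner
\cite{RTW} on Drinfeld's half-spaces over finite fields, and those of
Kurul and Werner \cite{KW} on extending endomorphisms of complements to
compactifications. Eschenbrenner and Falk \cite{EF} used parallel
connections to construct different arrangements with the same complement;
for the tropical version see \cite{LRS}. We know of no earlier
classification for arbitrary matroids, or arbitrary arrangements, of rank
four or more.

In Section 2 we factor Bergman fans into prime factors and show that
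isomorphisms respect the factorization. An isomorphism between prime fans
matches the {\em flacets} of Feichtner and Sturmfels \cite{FS}, but it can
send a single element to a large flacet. Section 3 contains the main step
of the proof: such a flacet always contains an element that is matched
with a single element.

In Section 4 we delete these elements one at a time. The outcome is that
every isomorphism acts as a relabeling on each of $n-r$ suitably
independent circuits. Two matroids with isomorphic Bergman fans are
therefore glued from the same circuits in two ways. In Section 5 we pass
from one gluing to the other by Cremona transformations, following the
pattern of Whitney's theory of $2$-isomorphic graphs. Section 6 gives the
applications to arrangements and a Torelli theorem for matroids.

Here are two examples to keep in mind.

\begin{expl} \label{ex_K4}
$(n=6,\, r=3)$ Let $M$ be the matroid of the complete graph $K_4$, so that
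$X = M_{0,5}$. Take the three edges at a vertex as joints, and the three
triangles at that vertex as parts. This gives a standard Cremona map. The
four maps obtained in this way enlarge the group $S_4$ of $M$ to the group
$S_5$ of the Petersen graph, over which $\Sigma(M)$ is a cone.
\end{expl}

\begin{expl} \label{ex_ring}
$(n=10,\, r=4)$ Let $A_1, \ldots, A_4$ be general subsets of $\C^*$ of
sizes $1,1,2,2$, and put
$$ X \quad = \quad \bigl\{\, z \in (\C^*)^4 \,:\,
z_1 z_2 z_3 z_4 = 1, \,\,\, z_i \notin A_i \text{ for all } i \,\bigr\}. $$
The substitution $z_i = t_{i+1}/t_i$, with indices modulo $4$, identifies
$X$ with the complement of ten planes in $\P^3$. Their matroid is
$3$-connected. It has exactly two four-point lines, and these meet. If we
first interchange $z_2$ and $z_3$, we obtain a second arrangement with the
same complement, in which the two four-point lines are disjoint. The two
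matroids are not isomorphic. They differ by a Cremona transformation with
joints $t_2,t_3,t_4$, one of whose parts has rank three.
\end{expl}

\section{Stars, flacets and prime factors}

Our reference for matroids is \cite{Ox}. The incidence vector of a set $F$
is denoted $\one_F$. The {\em star} of a fan $\Sigma$ at a point $w$ is
the set of vectors $v$ with $w + \epsilon v \in \Sigma$ for all small
$\epsilon > 0$. The {\em lineality space} of $\Sigma$ is the set of
vectors $v$ with $\Sigma + \R v = \Sigma$. We use the following standard
facts; see \cite{AK}, \cite{FR}, \cite[\S 2]{FS} and \cite[\S 4.2]{MS}.

\begin{prop} \label{prop_standard}
Let $M$ be a loopless matroid of rank $r$ on $E$.
\begin{enumerate}
\item A vector $w$ lies in $\Sigma(M)$ if and only if all sets
$\{e : w_e \geq t\}$ are flats. In particular, $\Sigma(M)$ determines $M$.
The fan is pure of dimension $r-1$, and it is balanced when all weights are
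one.
\item Let $\emptyset = F_0 \subset \cdots \subset F_k = E$ be these flats
for some $w \in \Sigma(M)$. The star of $\Sigma(M)$ at $w$ is
$\Sigma(M_w)$, where $M_w = \bigoplus_i (M|F_i)/F_{i-1}$.
\item For non-empty $U \subseteq E$, the coordinate projection to
$\R^U/\R\one$ maps $\Sigma(M)$ onto $\Sigma(M|U)$.
\end{enumerate}
\end{prop}

By (1), the linear span of $\Sigma(M)$ consists of the vectors that are
constant on parallel classes. It is the whole space exactly when $M$ is
simple.

\begin{lm} \label{lm_lineality}
A vector lies in the lineality space of $\Sigma(M)$ if and only if it is
constant on each connected component of $M$.
\end{lm}

\begin{proof}
Every circuit lies in one component, which gives the if-direction.
Conversely, if $v$ is in the lineality space, then the star at $v$ is
$\Sigma(M)$ itself. Hence $M_v = M$, and $M$ is a direct sum of matroids
on the level sets of $v$.
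\end{proof}

A {\em flacet} of a connected matroid $M$ is a flat $F \neq \emptyset, E$
for which $M|F$ and $M/F$ are connected \cite[\S 2]{FS}. By
Proposition~\ref{prop_standard}(2) and Lemma~\ref{lm_lineality}, the
vectors $\one_F$ of the flacets are exactly the primitive lattice vectors
in $\Sigma(M)$ whose stars have a one-dimensional lineality space. So they
are intrinsic to the fan.

We call a matroid $P$ {\em prime} if it is simple, connected, of rank at
least two, and $P/e$ is connected for every element $e$. A prime matroid
has at least three elements, and each element is a flacet.

Suppose that $M$ is connected and simple and that $M/e$ is disconnected.
Then $M$ is the parallel connection at $e$ of two smaller connected
restrictions $M|X$ and $M|Y$, where $X \cup Y = E$ and $X \cap Y = \{e\}$
\cite[\S 7.1]{Ox}. The flats of $M$ are the sets that meet both $X$ and
$Y$ in flats. Hence the coordinate projections identify $\Sigma(M)$ with
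$\Sigma(M|X) \times \Sigma(M|Y)$. By iterating, we write a connected simple
matroid of rank at least two as a union of prime restrictions
$P_1,\ldots,P_p$, glued at single elements in the pattern of a tree. We
have
\begin{equation} \label{eq_product}
\Sigma(M) \,=\, \prod_{i=1}^p \Sigma(P_i)
\qquad \text{and} \qquad
|E| \,=\, \sum_{i=1}^p |P_i| \,-\, (p-1).
\end{equation}
Let $\pi_i : E \to P_i$ be the map that is the identity on $P_i$ and is
constant on every other $P_k$. The inclusion of the $i$-th factor in
(\ref{eq_product}) is $v \mapsto v \circ \pi_i$. For $q \in P_i$, the tree
splits at $q$ into the {\em branch} $A = \pi_i^{-1}(q)$ and the rest, so
that
\begin{equation} \label{eq_branch}
\rk(A) \,+\, \rk\bigl((E \setminus A) \cup \{q\}\bigr) \quad = \quad \rk(M) + 1.
\end{equation}

The {\em prime factors} of an arbitrary loopless matroid $M$ are obtained
by choosing one element in each parallel class and then decomposing each
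connected component. Components of rank one contribute nothing. The span
of $\Sigma(M)$, modulo the lineality space, is the product of the spaces
$\R^{P}/\R\one$ over the prime factors $P$. This identification respects
both the lattices and the fans. If $M$ is connected but not simple, we
extend $\pi_i$ so that it is constant on parallel classes. Then
(\ref{eq_branch}) remains valid.

\begin{prop} \label{prop_factors}
An isomorphism $\varphi : \Sigma(M) \to \Sigma(N)$ matches the prime
factors $P_i$ of $M$ bijectively with the prime factors $Q_i$ of $N$.
Modulo the lineality spaces, it restricts on the span of $\Sigma(M)$ to a
product of isomorphisms $\varphi_i : \Sigma(P_i) \to \Sigma(Q_i)$.
\end{prop}

\begin{proof}
Stars in a product are products of stars, and the star at a non-zero point
has a non-zero lineality space. So the primitive vectors of
$\prod_i \Sigma(P_i)$ whose stars have a one-dimensional lineality space
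are the flacet vectors of the individual factors. Consider the linear
matroid of this vector configuration. The vectors $\one_e$ with
$e \in P_i$ belong to the configuration. They form a circuit that spans
$\R^{P_i}/\R\one$. Hence the connected components of the configuration
span precisely the subspaces $\R^{P_i}/\R\one$. The same holds for $N$,
and $\varphi$ takes one configuration to the other. It therefore matches
these subspaces, together with the lattices and fans that they contain.
\end{proof}

\section{Regular and exceptional elements}

Throughout this section, $M$ and $N$ are prime matroids on $E$ and $E'$,
and $\varphi : \Sigma(M) \to \Sigma(N)$ is an isomorphism. The two matroids
have the same rank $r$ and the same number $n$ of elements. Since elements
are flacets, there are flacets $F(x) \subset E'$ and $F(y) \subset E$ with
$$ \varphi(\one_x) \,=\, \one_{F(x)} \quad (x \in E), \qquad
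\varphi^{-1}(\one_y) \,=\, \one_{F(y)} \quad (y \in E'). $$
An element of $E$ or $E'$ is {\em regular} if its flacet is a singleton,
and {\em exceptional} otherwise. We have $F(x) = \{y\}$ if and only if
$F(y) = \{x\}$. In the geometric setting, the exceptional elements are the
hyperplanes that are contracted by the birational map. Our aim is the
following result.

\begin{thm} \label{thm_regular}
If $y \in E'$ is exceptional, then $F(y)$ contains a regular element.
\end{thm}

The vectors $\one_x$ sum to zero modulo $\one$. Hence there is an integer
$\delta$, the {\em degree} of $\varphi$, such that
\begin{equation} \label{eq_degree}
\sum_{x \in E} \one_{F(x)} \quad = \quad \delta \cdot \one
\qquad \text{in } \Z^{E'} .
\end{equation}

\begin{lm} \label{lm_degree}
The degree of $\varphi$ is at most $n-2$.
\end{lm}

\begin{proof}
The $n$ sets $\{x \in E: y \in F(x)\}$, for $y \in E'$, have cardinality
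$\delta$. They are distinct because the vectors $\one_{F(x)}$ span
$\R^{E'}/\R\one$. So $\delta < n$. If $\delta = n-1$, then they are all the
$(n-1)$-subsets of $E$, and each flat $F(x)$ misses exactly one element of
$E'$. That element would be a coloop of the connected matroid $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_regular}]
We argue by induction on $r$, for all isomorphisms between prime fans at
once. For $r=2$ all flacets are singletons and there is nothing to prove.

Put $F = F(y)$. The stars at $\one_F$ and $\one_y$ are the Bergman fans of
$M|F \oplus M/F$ and of $\{y\} \oplus N/y$, and $\varphi$ is an isomorphism
between them. Let $P_1,\ldots,P_p$ be the prime factors of the connected
simple matroid $M|F$. Here $p \geq 1$ since $|F| > 1$.
Proposition~\ref{prop_factors} provides isomorphisms
$\varphi_i : \Sigma(P_i) \to \Sigma(Q_i)$, where $Q_1,\ldots,Q_p$ are some
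of the prime factors of the connected matroid $N/y$. Let $\delta_i$ be the
degree of $\varphi_i$, and let $\pi_i : E' \setminus \{y\} \to Q_i$ be the
retraction from Section 2. For $x \in P_i$, let $G_i(x) \subset Q_i$ be
the flacet that $\varphi_i$ assigns to $x$, and put
$A_i(x) = \pi_i^{-1}(G_i(x))$.

\smallskip \noindent {\sl Step 1: The flacets $F(x)$ for $x \in F$.}
Write $Y(x) = F(x) \setminus \{y\}$. The vector $\one_x$ has component
$\one_x$ in each factor $P_i$ that contains $x$, and component zero in all
other factors of the star. Applying $\varphi$, we find an integer $c_x$
such that
\begin{equation} \label{eq_local}
\one_{Y(x)} \quad = \quad \sum_{i \,:\, x \in P_i} \one_{A_i(x)} \,-\, c_x \one
\qquad \text{in } \Z^{E' \setminus \{y\}}.
\end{equation}
This vector lies in $\Sigma(N/y)$ and is not constant. Evaluating at an
element outside $Y(x)$ shows that $c_x \geq 0$. In a product of fans, each
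component of a point lies in the lineality space of the star at that point.
By Lemma~\ref{lm_lineality}, we conclude for $x \in P_i$ that
\begin{equation} \label{eq_constant}
\one_{A_i(x)} \,\text{ is constant on each connected component of }\,
(N/y)|Y(x).
\end{equation}

\smallskip \noindent {\sl Step 2: A count.}
Put $t_x = c_x + 1$ if $y \in F(x)$, and $t_x = c_x$ otherwise. The vector
$\sum_{x \in F} \one_{F(x)}$ represents $\varphi(\one_F) = \one_y$. So its
coordinate at $y$ exceeds each of its other coordinates by one. By
(\ref{eq_local}), and by (\ref{eq_degree}) for the maps $\varphi_i$, those
other coordinates equal $\sum_i \delta_i - \sum_x c_x$.
Lemma~\ref{lm_degree} and (\ref{eq_product}) now give
$$ \sum_{x \in F} t_x \quad = \quad 1 + \sum_{i=1}^p \delta_i
\quad \leq \quad 1 + \sum_{i=1}^p \bigl(|P_i| - 2\bigr)
\quad = \quad |F| - p . $$
Hence $t_x = 0$ for some $x \in F$, say with $x \in P_1$. Then
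$y \notin F(x)$, and $F(x)$ is the disjoint union of the non-empty sets
$A_i(x)$. Since $F(x)$ is a connected flat of $N$ that avoids $y$, the
matroid $(N/y)|F(x) = N|F(x)$ is connected. By (\ref{eq_constant}), we have
$F(x) = A_1(x)$.

\smallskip \noindent {\sl Step 3: A trivial branch.}
The flacet $G_1(x)$ contains an element $q$ that is regular for
$\varphi_1$. This is clear if $G_1(x)$ is a singleton. Otherwise it is the
induction hypothesis for $\varphi_1^{-1}$, which applies because
$\rk(P_1) \leq \rk(F) < r$. The branch $A = \pi_1^{-1}(q)$ lies in the flat
$F(x)$, so it does not span $y$. Thus $A$ has the same rank in $N$ as in
$N/y$. Equation (\ref{eq_branch}) for $N/y$ therefore reads
$$ \rk_N(A) \,+\, \rk_N\bigl((E' \setminus A) \cup \{q\}\bigr) \quad = \quad r+1 . $$
This says that $N/q$ is the direct sum of its restrictions to
$A \setminus \{q\}$ and $E' \setminus A$. The second set contains $y$, and
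$N/q$ is connected. Hence $A = \{q\}$.

\smallskip \noindent {\sl Step 4: The regular element.}
Let $g \in P_1$ be the element with $G_1(g) = \{q\}$. Then $A_1(g) = \{q\}$.
All other summands in (\ref{eq_local}) for $g$ are constant on $Q_1$, so
$q \in Y(g)$. By (\ref{eq_constant}), the element $q$ is a coloop of
$(N/y)|Y(g)$. It is then also a coloop of $N|F(g)$. This matroid is
connected, so $F(g) = \{q\}$. Thus $g \in F$ is regular.
\end{proof}

\begin{crl} \label{crl_two}
The matroid $M$ has a regular element. If it also has an exceptional
element, then every $x \in E$ lies in a circuit that avoids some regular
element.
\end{crl}

\begin{proof}
We may assume that $E$ has an exceptional element $x_0$. Then so does $E'$,
and Theorem~\ref{thm_regular} gives a regular element $g_1 \in E$. Let
$\delta'$ be the degree of $\varphi^{-1}$. Each element of $E$ lies in
$F(y)$ for exactly $\delta'$ elements $y \in E'$. For $x_0$ all of these are
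exceptional, while for $g_1$ only $\delta'-1$ of them are. So there is an
exceptional $y$ with $g_1 \notin F(y)$. By Theorem~\ref{thm_regular}, the
connected flat $F(y)$ contains a regular element $g_2$. Hence some circuit
$D$ contains $g_2$ and avoids $g_1$.

If $x \in D$ we are done. Otherwise take a circuit $C$ through $x$. Either
$C$ avoids $g_2$, or strong circuit elimination gives a circuit through $x$
in $(C \cup D) \setminus \{g_2\}$.
\end{proof}

\section{Preserved circuits}

We say that a unimodular map $\varphi : \R^E/\R\one \to \R^{E'}/\R\one$
{\em preserves} a set $C \subseteq E$ if there is an injection
$c \mapsto c'$ from $C$ to $E'$ such that
$$ \varphi(w)_{c'} - \varphi(w)_{d'} \,=\, w_c - w_d
\qquad \text{for all } c,d \in C \text{ and all } w. $$
The injection is unique if $|C| \geq 2$, and we call its range $C'$ the
{\em image} of $C$. If $\varphi$ is an isomorphism
$\Sigma(M) \to \Sigma(N)$, then $M|C \cong N|C'$ by
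Proposition~\ref{prop_standard}. A Cremona transformation preserves each
of its parts $E_{ab}$; the injection interchanges $a$ and $b$ and fixes
the other elements.

\begin{df}
A {\em full system of circuits} in a matroid $M$ on $E$ is a family of
$\nul(E)$ circuits such that, for every $s$, the union of any $s$ of them
has nullity at least $s$.
\end{df}

The fundamental circuits of a basis are an example. In this section we
prove the following theorem. It needs no connectivity assumption.

\begin{thm} \label{thm_circuits}
Every isomorphism $\varphi : \Sigma(M) \to \Sigma(N)$ between Bergman fans
of simple matroids preserves all circuits in some full system of $M$.
\end{thm}

We first express nullity in terms of the fan. For non-empty $U \subseteq E$,
let $\Lambda_U$ be the lattice generated by the linear forms $w_c - w_d$
with $c,d \in U$. For a sublattice $L \subseteq \Lambda_E$, let $\nu(L)$ be
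the codimension of the image of $\Sigma(M)$ in $\Hom(L,\R)$. Then
\begin{equation} \label{eq_nu}
\nu(\Lambda_U) = \nul(U), \qquad
\nu(L) \leq \nu(L') \,\text{ if } L \subseteq L', \qquad
\nu(L_1 \oplus L_2) \geq \nu(L_1) + \nu(L_2).
\end{equation}
The first statement is Proposition~\ref{prop_standard}(3). The second holds
because a linear surjection does not increase codimension. The third holds
because the image for $L_1 \oplus L_2$ lies in the product of the two images.

\begin{lm} \label{lm_transport}
If an isomorphism $\Sigma(M) \to \Sigma(N)$ preserves the circuits in a
full system of $M$, then their images form a full system of $N$.
\end{lm}

\begin{proof}
The images are circuits, and $M$ and $N$ have the same nullity. Take $s$
circuits of the system. Group them into the connected components of their
intersection graph, and let $U_1,\ldots,U_k$ be the unions of the groups.
The sum $L$ of their $s$ lattices $\Lambda_C$ equals
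$\Lambda_{U_1} \oplus \cdots \oplus \Lambda_{U_k}$, so $\nu(L) \geq s$ by
(\ref{eq_nu}). The isomorphism identifies $L$ with a sublattice of
$\Lambda_{U'}$, where $U'$ is the union of the $s$ images. Hence
$\nul(U') \geq s$.
\end{proof}

The proof of Theorem~\ref{thm_circuits} uses two ways of passing to a
smaller ground set.

\smallskip
{\sl Factors.} If $M$ is not prime, then each prime factor $P_i$ has fewer
elements than $M$. By Proposition~\ref{prop_factors}, the restriction of
$\varphi(w)$ to $Q_i$ is $\varphi_i$ applied to the restriction of $w$ to
$P_i$. So a circuit preserved by $\varphi_i$ is preserved by $\varphi$.

\smallskip
{\sl Deletion.} If $M$ is prime, then so is $N$, by
Lemma~\ref{lm_lineality} and Proposition~\ref{prop_factors}. Let $g \in E$
be regular, with $F(g) = \{q\}$. Taking quotients by $\one_g$ and $\one_q$,
we obtain an isomorphism $\Sigma(M \setminus g) \to \Sigma(N \setminus q)$.
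A circuit preserved by this isomorphism is again preserved by $\varphi$.

\begin{lm} \label{lm_through}
Let $\varphi$ be as in Theorem~\ref{thm_circuits}. Every element $x$ that
lies in a circuit of $M$ lies in a circuit preserved by $\varphi$.
\end{lm}

\begin{proof}
We use induction on $|E|$. If $M$ is not prime, we pass to a prime factor
containing $x$. Suppose that $M$ is prime. If all elements are regular,
then $\varphi$ is a relabeling and preserves every circuit. Otherwise,
Corollary~\ref{crl_two} gives a regular element $g$ such that $x$ lies in
a circuit of $M \setminus g$, and we pass to this deletion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_circuits}]
Again we use induction on $|E|$. If $M$ is not prime, we take the union of
preserved full systems of its prime factors. It has the right cardinality,
since the codimension of $\Sigma(M)$ is the sum of the codimensions of the
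fans $\Sigma(P_i)$. The condition on unions follows from (\ref{eq_nu}),
since the sum of the lattices $\Lambda_{P_i}$ is direct.

If $M$ is prime, choose a regular element $g$. Take a preserved full system
of $M \setminus g$, and add a preserved circuit through $g$, which exists
by Lemma~\ref{lm_through}. Adjoining this circuit to any subset of
$E \setminus \{g\}$ increases the nullity, and
$\nul(E) = \nul(E \setminus \{g\}) + 1$. So the enlarged system is full.
\end{proof}

\section{Factorization into Cremona transformations}

We begin with the if-direction of Theorem~\ref{Main}. For $v \in \R^E$, let
$L_v \subset \R^E/\R\one$ be the set of all $w$ for which the minimum of
the numbers $w_e - v_e$ occurs at least $r$ times. This is a translate of
the standard tropical linear space of dimension $n-r$. The {\em degree} of
a balanced fan of dimension $r-1$ is its stable intersection number with
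$L_v$; it does not depend on $v$ \cite[\S 3.6]{MS}. We use a theorem of Fink
\cite[Thm.~6.5]{Fi}: {\sl a pure rational fan in $\R^E/\R\one$ that is
balanced with positive integer weights and has degree one is the Bergman
fan of a loopless matroid on $E$.}

\begin{lm} \label{lm_admissible}
Let $M$ be a simple matroid on $E$ and $\kappa$ a Cremona transformation.
\begin{enumerate}
\item If each circuit in a full system of $M$ lies in a part, then $\kappa$
is admissible.
\item If $\kappa$ is admissible, then $\kappa(\Sigma(M))$ is the Bergman
fan of a simple matroid.
\end{enumerate}
\end{lm}

\begin{proof}
Extend each pair $\{a,b\} \subseteq J$ to a basis $B_{ab}$ of $E_{ab}$, and
let $B$ be the union of these bases. The set $B$ spans $M$ and has
$n - \sum \nul(E_{ab})$ elements. Hence $\sum \nul(E_{ab}) \leq n-r$, with
equality if and only if $B$ is a basis. Under the assumption in (1), the
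nullity of each part is at least the number of circuits of the system
that it contains. This gives the opposite inequality and proves (1).

Now suppose that $B$ is a basis. The fan $\Sigma' = \kappa(\Sigma(M))$ is
balanced with weights one, and it spans $\R^E/\R\one$. We show that it has
degree one. The fundamental circuit of $e \in E_{ab} \setminus B$ lies in
$B_{ab} \cup \{e\}$. Its image under $\kappa$ lies in the same set and
contains $e$. Therefore
$$ w_e \,\geq\, \min \{w_b : b \in B\}
\qquad \text{for all } w \in \Sigma' \text{ and } e \notin B. $$
Choose $v$ generic subject to $v_e < v_b$ for all $e \notin B$ and $b \in B$.
For $w \in \Sigma'$, the minimum of $w - v$ then occurs only on $B$. Thus
$\Sigma' \cap L_v$ is the fiber of the projection $\Sigma' \to \R^B/\R\one$
over $v|_B$. Near a point of this fiber, $L_v$ is a translate of the
coordinate subspace $\R^{E \setminus B}$.

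Near a point of $\R^B/\R\one$ with distinct coordinates, $\Sigma(M)$ is the
graph of an integral linear map, because $w_e$ must equal the smallest other
coordinate on the fundamental circuit of $e$. Since $J \subseteq B$, the
map $\kappa$ descends to a unimodular map of $\R^B/\R\one$. So $\Sigma'$ is
also the graph of an integral linear map near the generic point $v|_B$. It
meets $L_v$ transversally in one point of multiplicity one, and Fink's
theorem applies.
\end{proof}

What remains is a statement about lattice simplices. Let $\Lambda$ be a
lattice. A {\em frame} is an affine $\Z$-basis of $\Lambda$, considered up
to translation. The coordinate functions of a unimodular map $\varphi$ on
$\R^E/\R\one$ define a frame $E'$ of $\Lambda_E$. This frame determines
$\varphi$ up to relabeling. We identify $E$ with the frame of the identity
map. Then $\varphi$ preserves $C \subseteq E$ if and only if $E'$ contains
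a translate of $C$. A Cremona transformation replaces a frame $E$ by the
frame
\begin{equation} \label{eq_move}
\bigcup_{\{a,b\} \subseteq J} \bigl( E_{ab} - a - b \bigr).
\end{equation}
In words, each part is moved by its own translation.

Let $\CC$ be a finite family of subsets of $\Lambda$, called {\em tiles},
each with at least two elements. A {\em $\CC$-frame} is a frame $E$ that
contains a translate of every tile. This translate is unique, because a
non-zero vector is a difference of two points of $E$ in at most one way. We
identify it with the tile. A {\em move} is a transformation (\ref{eq_move})
in which every tile lies in a part. Moves take $\CC$-frames to
$\CC$-frames, and they are reversible.

Let $\Gamma(E)$ be the simple graph on $E$ in which two points are adjacent
if they lie in a common tile. Its edge vectors $\pm(x-y)$ are the same for
all $\CC$-frames, and they represent the cycle matroid of $\Gamma(E)$. So
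the edges of any two of these graphs are matched by an isomorphism of cycle
matroids. In particular, if one of the graphs is connected, or
$2$-connected, then all of them are. By convention, a $2$-connected graph
has at least three vertices.

\begin{prop} \label{prop_frames}
Let $E$ and $E'$ be $\CC$-frames. Suppose that $\Gamma(E)$ is $2$-connected,
or that it is connected and all tiles have at least three elements. Then
$E'$ is obtained from $E$ by a sequence of moves.
\end{prop}

\begin{proof}
Write $\Gamma = \Gamma(E)$ and $\Gamma' = \Gamma(E')$. We first treat the
$2$-connected case by induction on $|E|$. The three cases are those in
Tutte's decomposition of a $2$-connected graph.

\smallskip \noindent
{\sl Case 1: $\Gamma$ is $3$-connected or a triangle.}
The matching of edges is induced by a bijection $x \mapsto x'$ of vertices.
This is clear for a triangle, and it is Whitney's theorem \cite{Wh} for
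$3$-connected graphs. Hence $x'-y' = \pm (x-y)$ for every edge $xy$. The
edge vectors of a cycle satisfy only one linear relation, so the sign is
constant along each cycle. Any two edges lie on a cycle, so the sign is
constant on $\Gamma$. If it is positive, then $E' = E$. If it is negative,
then $E' = -E$ and every tile is a translate of its negative. Being affinely
independent, every tile then has two elements. The move with $J = E$ takes
$E$ to $E'$.

\smallskip \noindent
{\sl Case 2: $\Gamma$ is a cycle of length at least four.}
The tiles are the edges. Orient the cycle. Its edge vectors sum to zero and
satisfy no other relation. So $\Gamma'$ is a cycle that traverses the same
vectors in some order. If $a,b,c$ are consecutive vertices, then the move
with $J = \{a,b,c\}$ and $E_{ac} = E \setminus \{b\}$ replaces $b$ by
$a+c-b$, up to translation of the frame. It interchanges two consecutive
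edge vectors, and such interchanges produce every order.

\smallskip \noindent
{\sl Case 3: $\Gamma$ has a separating pair of vertices and is not a cycle.}
Split $\Gamma$ at this pair into two induced subgraphs with at least three
vertices each. Each of them is a chain of blocks running from one vertex of
the pair to the other. As $\Gamma$ is not a cycle, one of these blocks is
$2$-connected. Let $X$ be its vertex set, let $a,b$ be the two vertices at
which it is attached, and put $Y = (E \setminus X) \cup \{a,b\}$. Then $X$
and $Y$ have at least three elements, and each tile lies in one of them. We
write $\Lambda_X$ and $\Lambda_Y$ for the lattices generated by their
differences. Note that $\Lambda_X \cap \Lambda_Y = \Z(a-b)$.

The edges inside $X$ correspond to a $2$-connected subgraph of $\Gamma'$.
Its vertex set $X'$ is a frame of $\Lambda_X$, so $X' \neq E'$. All other
edges of $\Gamma'$ have vectors in $\Lambda_Y \setminus \Lambda_X$. Each
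component of $\Gamma' \setminus X'$ has at least two neighbors in $X'$. The
difference of two such neighbors is a primitive vector in
$\Lambda_X \cap \Lambda_Y$, so it is $\pm(a-b)$. Hence all these components
are attached at the same two points $a',b'$, where $a'-b' = a-b$. It follows
that $Y' = (E' \setminus X') \cup \{a',b'\}$ is a frame of $\Lambda_Y$, that
the tiles in $X$ reappear in $X'$, and that the tiles in $Y$ reappear in $Y'$.

Add $\{a,b\}$ as a tile on both sides. The graphs on $X$ and on $Y$ are then
$2$-connected. By induction, there are moves from $X$ to $X'$ and from $Y$
to $Y'$. A move on one side extends to the whole frame: we put the other
side into a part that contains the tile $\{a,b\}$. The other side is then
merely translated. After both sequences, we have the union of $X'$ and $Y'$
along $\{a',b'\}$, which is $E'$.

\smallskip
Finally, suppose that $\Gamma$ is connected and all tiles have at least
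three elements. The blocks of $\Gamma$ are $2$-connected, and each tile lies
in one block. The blocks of $\Gamma$ and $\Gamma'$ correspond to each other,
since they are the components of the common cycle matroid. A move on a
connected union of blocks extends to $E$: we put each piece that hangs at
one of its vertices into a part containing that vertex. By the
$2$-connected case, we may thus assume that $E$ and $E'$ are glued, in two
tree patterns, from translates of the same blocks.

Fix a base point in each block. It suffices to transform $E$ into the frame
in which all blocks are glued at their base points. We use induction on the
number of blocks. Let $X$ be a leaf block and $Y$ the union of the others.
By induction, we may assume that $Y$ has the desired form. Let
$X \cap Y = \{p\}$, and choose $x \in X \setminus \{p\}$ and
$y \in Y \setminus \{p\}$. The move with joints $x,p,y$ and with
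$E_{xp} = X$, $E_{py} = Y$ reglues $X$ and $Y$ so that $x$ is identified
with $y$. Since $X$ and $Y$ have at least three points, two such moves reach
any prescribed pair of gluing points.
\end{proof}

All the pieces for the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{Main}]
The if-direction is Lemma~\ref{lm_admissible}(2). Conversely, suppose that
$\varphi(\Sigma(M)) = \Sigma(N)$. This fan spans its ambient space, so $N$
is simple. By Theorem~\ref{thm_circuits}, there is a full system $\CC$ of
circuits preserved by $\varphi$. We take them as tiles. They have at least
three elements because $M$ is simple. The graph $\Gamma(E)$ is connected.
Indeed, suppose that $E$ were the disjoint union of non-empty sets $X$ and
$Y$, with each tile in one of them. Then $\nul(X) + \nul(Y) \geq \nul(E)$,
so $\rk(X) + \rk(Y) \leq r$, and $M$ would be disconnected.

Proposition~\ref{prop_frames} gives moves $\kappa_1,\ldots,\kappa_m$ from
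$E$ to the frame of $\varphi$. By Lemma~\ref{lm_admissible}, the first move
is admissible and produces the Bergman fan of a simple matroid. By
Lemma~\ref{lm_transport}, the tiles form a full system of circuits of that
matroid. So the same argument applies to $\kappa_2$, and so on. The maps
$\varphi$ and $\kappa_m \cdots \kappa_1$ have the same frame, so they differ
by a relabeling.
\end{proof}

\begin{rem}
Nothing is lost by assuming that $M$ is connected. If a simple matroid $M$
has $c$ components, then $\Sigma(M) \cong \Sigma(M_0) \times \R^{c-1}$, where
$M_0$ is any parallel connection of the components. An isomorphism between
two such products respects the lineality spaces. So it has the form
$(w,t) \mapsto (\varphi_0(w),\, Aw + Ut)$, where $\varphi_0$ is an
isomorphism between the fans of connected matroids, $A$ is any integral
linear map, and $U \in {\rm GL}_{c-1}(\Z)$.
\end{rem}

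\section{Isomorphisms of arrangement complements}

We return to the question from the introduction. Let $T = (\C^*)^E/\C^*$,
and let $X = \P(V) \cap T$ be an arrangement complement with simple matroid
$M$. The arrangement is {\em irreducible} if $M$ is connected. The
tropicalization of $X$ is $\Sigma(M)$ \cite[\S 4.1--4.2]{MS}.

\begin{thm} \label{thm_complements}
Every isomorphism of varieties $f: X \to X'$ between complements of
irreducible hyperplane arrangements factors as
$$ X = X_0 \,\to\, X_1 \,\to\, \cdots \,\to\, X_m \,\to\, X' , $$
where each $X_i \subset T$ is an arrangement complement, each map
$X_{i-1} \to X_i$ is an admissible Cremona transformation
{\rm (\ref{eq_monomial})}, and the last map is a projective linear
isomorphism.
\end{thm}

\begin{proof}
Suppose first that a Cremona transformation is admissible for the matroid
of $X$. The equations of the fundamental circuits of the basis $B$ in
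Lemma~\ref{lm_admissible} define $V$, and each is supported on a part
$E_{ab}$. After division by $t_a t_b$, it is a linear equation in the new
coordinates. So the image of $X$ is again an arrangement complement, and its
tropicalization is $\kappa(\Sigma(M))$.

By unique factorization, the units on $X$ are the constant multiples of the
Laurent monomials of degree zero in the $t_e$, and distinct monomials are
non-proportional. The same holds for $X'$. Hence $f$ is the restriction of
a monomial isomorphism of the ambient tori, followed by a scaling of the
coordinates. The monomial isomorphism tropicalizes to an isomorphism of
Bergman fans. We factor it by Theorem~\ref{Main} and apply the first
paragraph to each factor. The map that remains permutes and scales the
coordinates.
\end{proof}

The same proof works over every algebraically closed field. For sufficiently
connected matroids, only the standard Cremona maps survive. Call a basis $J$
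of $M$ a {\em Cremona basis} if every element lies on a line spanned by two
elements of $J$. These lines are the parts of an admissible Cremona
transformation $\kappa_J$. Shaw and Werner \cite{SW} proved that $\kappa_J$
maps $\Sigma(M)$ onto itself when $M$ is simple and connected.

\begin{thm} \label{thm_torelli}
Let $M$ be a simple matroid of rank at least three such that $M/F$ is
connected for every flat $F$ of rank at most two.
\begin{enumerate}
\item If $\Sigma(N)$ is isomorphic to $\Sigma(M)$, then $N$ is isomorphic
to $M$.
\item The automorphism group of $\Sigma(M)$ is generated by the
automorphisms of $M$ and the maps $\kappa_J$ for the Cremona bases $J$.
\item If $M$ has no Cremona basis, then every isomorphism from the complement
of an arrangement with matroid $M$ to the complement of an irreducible
arrangement is projective linear.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a Cremona transformation that is admissible for $M$. If it has two
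joints, then it is the relabeling that interchanges them. Such factors can
be absorbed into $\sigma$ in Theorem~\ref{Main}. Suppose that it has at
least three joints, and let $B \supseteq J$ be the basis from
Lemma~\ref{lm_admissible}. The sets $X = E_{ab}$ and
$Y = (E \setminus E_{ab}) \cup \{a,b\}$ are spanned by $X \cap B$ and
$Y \cap B$. So $M/\{a,b\}$ is the direct sum of its restrictions to
$X \setminus \{a,b\}$ and $Y \setminus \{a,b\}$. The second summand has
positive rank, as it contains a joint. Since the contraction of $M$ by the
line through $a$ and $b$ is connected, the first summand has rank zero.

Thus all parts have rank two, $J = B$ is a Cremona basis, and the
transformation is $\kappa_J$. It maps $\Sigma(M)$ to itself, so the same
reasoning applies to each successive factor in Theorem~\ref{Main}. This
proves (1) and (2), and (3) follows from Theorem~\ref{thm_complements}.
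\end{proof}

In rank three, the hypothesis says that $M$ is prime, and (2) is the theorem
of Shaw and Werner. Example~\ref{ex_ring} shows that (1) fails for prime
matroids of rank four. Our last example shows that (2) fails as well.

\begin{expl}
$(n=8,\, r=4)$ Fix $\lambda \neq 0,1$ and let
$$ X \quad = \quad \bigl\{\, z \in (\C \setminus \{0,1\})^4 \,:\,
z_1 z_2 z_3 z_4 = \lambda \,\bigr\}. $$
After scaling one coordinate, this is an arrangement complement as in
Example~\ref{ex_ring}. Its matroid $M$ is the whirl of rank four, with
three-point lines $\{t_i, g_i, t_{i+1}\}$, where $g_i$ is the plane
$z_i = 1$. The only Cremona basis is $\{t_1,t_2,t_3,t_4\}$, and its Cremona
map fixes the four vectors $\one_{g_i}$. The automorphisms of $M$ permute
these vectors by the dihedral group. But the full group $S_4$ acts on $X$ by
permuting the $z_i$. So the non-standard transformations of
Definition~\ref{df_cremona} are needed even for automorphisms.

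The example also shows that the minimal nested set complex of \cite{FS} is
not an invariant of the fan. The transposition of $z_1$ and $z_3$ takes the
nested set $\{t_1,t_3\}$ to the pair of flats spanned by $t_1,t_2,t_3$ and
by $t_3,t_4,t_1$. That pair is not nested.
\end{expl}

\end{document}
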